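\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[a4paper,hmargin={2.5cm,2.5cm},vmargin={2cm,2cm}]{geometry}
\usepackage[square,numbers]{natbib}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}

\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\Oinf}{\mathcal{O}_\infty}
\newcommand{\eps}{\varepsilon}
\newcommand{\cl}[1]{\overline{\{#1\}}}
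\newcommand{\df}[1]{\emph{\textbf{#1}}}

\title[Purely infinite ASH algebras]{Purely infinite ASH algebras from the point of view of the filter monad}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a separable nuclear $\Oinf$-stable $C^*$-algebra is an inductive limit of subhomogeneous $C^*$-algebras if and only if it has no simple subquotient and all its ideals satisfy the UCT. In particular, a separable $\calO_2$-stable $C^*$-algebra of finite decomposition rank is such a limit. The building blocks are connected to the given primitive ideal space by Kleisli morphisms for the filter monad, and these become a continuous map only in the limit.
\end{abstract}

\maketitle

\section*{Introduction}

This note shares a point of view with Hofmann and Nora \citep{HN13}. They treat a relation between spaces as a morphism in the Kleisli category of a monad. Its dual is a ``hemimorphism'', a map which preserves only some of the lattice operations, and one recognises functions by the preservation of the remaining ones. For the filter monad, the hemimorphisms are the maps preserving finite infima. An instance of this duality appears in our solution of a structure problem for $C^*$-algebras.

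A separable $C^*$-algebra is \emph{approximately subhomogeneous} (ASH) if it is the inductive limit of a sequence of algebras, each of which has a finite bound on the dimensions of its irreducible representations. All ideals of an ASH algebra satisfy the universal coefficient theorem (UCT) of \citep{RS87}. In the other direction, a simple unital separable algebra with the UCT and with finite decomposition rank \citep{KW04} is ASH, as a consequence of classification \citep{EGLN}. The problem considered here is the non-simple, purely infinite counterpart: \emph{which $\Oinf$-stable $C^*$-algebras are ASH?}

R{\o}rdam \citep{Ror04a} discovered that such algebras exist. The most general sufficient condition we know of is due to Kirchberg and R{\o}rdam \citep{KR05}: a separable nuclear $\Oinf$-stable algebra is ASH if it is homotopic to zero by a homotopy which preserves every ideal. This condition forces all ideals to have trivial $K$-theory. Weaker approximation properties are fully understood. Gabe \citep{Gab20} characterised AF-embeddability of traceless exact algebras by their primitive ideal space. Bosa, Gabe, Sims and White \citep{BGSW22} showed that a separable nuclear $\Oinf$-stable algebra has finite decomposition rank precisely when its primitive ideal space has no locally closed point, that is, when it has no simple subquotient. We close the gap between these results.

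\begin{maintheorem}
A separable nuclear $\Oinf$-stable $C^*$-algebra is ASH if and only if it has no simple subquotient and all its ideals satisfy the UCT.
\end{maintheorem}

Given such an algebra $A$, put $X=\Prim A$. By Kirchberg's classification theorem it suffices to find a stable $\Oinf$-stable ASH algebra $T$ with $\Prim T\cong X$ which is equivalent to $A$ in ideal-related $E$-theory. The argument runs as follows:
\begin{itemize}
\item we replace continuous maps $\Prim B\to X$ by Kleisli morphisms for the filter monad, so that a point of $\Prim B$ may be sent to an open subset of $X$;
\item in this larger category the $K$-theory of each $A(U)$ is representable, and $A$ can be approximated by finite subhomogeneous complexes;
\item further modifications of the complexes enforce, one instance at a time, the preservation of suprema, tightness and pure infiniteness.
\end{itemize}

Several ingredients come from elsewhere. Actions of a space on a $C^*$-algebra which preserve only some lattice operations were introduced by Kirchberg \citep{Kir00}; see also \citep{HK05}. Over finite spaces, the representing objects for $K$-theory appear in \citep{MN09}. Attaching cells by mapping cones and inverting a Bott map are standard devices of homotopy theory, and our use of quasi-central approximate units follows \citep{CH90}. Producing pure infiniteness by point evaluations along paths is the idea behind the example of \citep{Ror04a}.

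\section{Filters and hemimorphisms}

We begin with the instance of Kleisli duality that we need. Compact spaces are not assumed to be Hausdorff.

\begin{assumption}
From now on, $X$ is a second countable, locally compact, sober space. We fix a countable base $\calB$ of $X$ which contains $\varnothing$ and $X$ and is closed under finite unions and intersections.
\end{assumption}

The primitive ideal space of every separable $C^*$-algebra is of this kind. For open sets $V,W$ we write $V\ll W$ if $V\subseteq K\subseteq W$ for some compact $K$. Every open set $W$ is the directed union of the sets $V\in\calB$ with $V\ll W$.

Let $Y$ be the set of all filters on $\calB$, including the improper one, with the topology generated by the sets $U^\#=\{\mathfrak f\in Y\mid U\in\mathfrak f\}$ for $U\in\calB$. This is a second countable version of the filter space of $X$ (see \citep{Esc97,HN13}). The unit $e:X\to Y$ sends a point to its filter of basic neighbourhoods. It is an embedding, and $e^{-1}(U^\#)=U$.

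\begin{lemma}\label{lem:hemi}
For every space $P$, the formula $h(U)=p^{-1}(U^\#)$ defines a bijection between continuous maps $p:P\to Y$ and maps $h$ from $\calB$ to the open subsets of $P$ which preserve finite infima. The map $p$ factors through $e$ if and only if, for all $U,U'\in\calB$,
\begin{equation}\label{eq:function}
h(\varnothing)=\varnothing,\qquad h(U\cup U')=h(U)\cup h(U'),\qquad h(U)=\bigcup\{h(V)\mid V\in\calB,\ V\ll U\}.
\end{equation}
\end{lemma}
\begin{proof}
The inverse is given by $p(z)=\{U\mid z\in h(U)\}$, and the conditions \eqref{eq:function} are clearly necessary. Assume that they hold, and put $h(W)=\bigcup\{h(U)\mid U\in\calB,\ U\subseteq W\}$ for $W\subseteq X$ open. This extension preserves finite infima. If $V\ll\bigcup_iW_i$, then $V$ is covered by finitely many members of $\calB$, each contained in some $W_i$. Hence \eqref{eq:function} implies that $h$ preserves all suprema. Since $X$ is sober, $h=\pi^{-1}$ for a continuous map $\pi:P\to X$, and $p=e\pi$.
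\end{proof}

A point $x$ is \df{locally closed} if $W\cap\cl{x}=\{x\}$ for some open set $W$. The absence of such points enters the construction only through the next lemma.

\begin{lemma}\label{lem:descend}
Assume that $X$ has no locally closed point. If $z\in V\ll W$, then $\cl{z}$ meets $W\setminus V$.
\end{lemma}
\begin{proof}
Let $K$ be compact with $V\subseteq K\subseteq W$. The non-empty compact $T_0$-space $K\cap\cl{z}$ has a closed point $z_0$, so that $K\cap\cl{z_0}=\{z_0\}$. Since $z_0$ is not locally closed in $X$, the set $W\cap\cl{z_0}$ contains a second point, and this point lies outside $K$.
\end{proof}

\section{$C^*$-algebras over a space}

In this section we state the results on $E$-theory and classification on which we rely, and then specialise to the space $Y$. Ideals are closed and two-sided, and subquotients called simple are non-zero. We put $S=C_0((0,1))$ and write $S^jB$ for $S^{\otimes j}\otimes B$. Cuntz subequivalence of positive elements is denoted by $\precsim$. We use freely that $a+b\precsim a\oplus b$, that $\|a-b\|<\eps$ implies $(a-\eps)_+\precsim b$, and that $a\precsim b$ whenever $(a-\eps)_+\precsim b$ for all $\eps>0$; see \citep{KR00}.

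\begin{definition}
A \df{$C^*$-algebra over} a second countable space $Z$ is a separable $C^*$-algebra $B$ with a continuous map $\Prim B\to Z$. It is \df{tight} if this map is a homeomorphism. For $O\subseteq Z$ open, $B(O)$ is the ideal corresponding to the preimage of $O$. A $*$-homomorphism $\varphi:B\to B'$ is \df{equivariant} if $\varphi(B(O))\subseteq B'(O)$ for all $O$. An asymptotic morphism $(\varphi_t)$ is equivariant if $\|\varphi_t(b)+B'(O)\|\to0$ for all $O$ and all $b\in B(O)$.
\end{definition}

The group $E(Z;B,B')$ consists of the homotopy classes of equivariant asymptotic morphisms from $SB\otimes\calK$ to $SB'\otimes\calK$; suspension gives the graded group $E_*(Z;B,B')$.

\begin{theorem}[\citep{DM12}]\label{thm:DM}
These groups are the morphism groups of a triangulated category $E(Z)$, whose countable coproducts are the $c_0$-direct sums. Equivariant mapping cone sequences and extensions $I\to B\to B/I$ give exact triangles. Each functor $B\mapsto B(O)$ into ordinary $E$-theory is exact and preserves countable coproducts. A morphism in $E(Z)$ is invertible if and only if its image under each of these functors is invertible.
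\end{theorem}

The \df{bootstrap class} is the localising subcategory of ordinary $E$-theory generated by $\mathbb C$. It contains all separable nuclear algebras with the UCT, and in particular all separable inductive limits of type I algebras \citep{RS87}. A morphism between two of its objects is invertible as soon as it is invertible in $K$-theory. Thus, \emph{if all $B(O)$ and $B'(O)$ are in the bootstrap class, then an element of $E(Z;B,B')$ which induces isomorphisms $K_*(B(O))\to K_*(B'(O))$ is invertible.}

\begin{theorem}[Kirchberg, Gabe]\label{thm:class}
Let $A$ and $B$ be nuclear, stable, $\Oinf$-stable, tight $C^*$-algebras over $X$. If they are isomorphic in $E(X)$, then $A\cong B$.
\end{theorem}
\begin{proof}
By \citep{Gab22}, the natural map from $KK(X;-,-)$ to $E(X;-,-)$ is bijective for nuclear algebras over $X$ if the first is continuous, and tight algebras are continuous. Hence $A$ and $B$ are $KK(X)$-equivalent. The classification theorem of \citep{Kir00,Gab24} gives $A\cong B$.
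\end{proof}

By Lemma \ref{lem:hemi}, a $C^*$-algebra over $Y$ is a separable $C^*$-algebra $B$ together with ideals $B(U):=B(U^\#)$, for $U\in\calB$, such that
\[
B(X)=B\qquad\text{and}\qquad B(U\cap V)=B(U)\cap B(V).
\]
Equivariance need only be checked on these ideals. We regard algebras over $X$ as algebras over $Y$ by means of $e$. Since $e$ is an embedding, for two such algebras the equivariance conditions over $X$ and over $Y$ coincide, and so do the groups $E(X;-,-)$ and $E(Y;-,-)$.

For $B$ over $Y$ and $W\subseteq X$ open, let $B(W)$ be the closure of the union of the $B(U)$ with $U\in\calB$ and $U\subseteq W$. For $b\in B$ and $x\in X$, put
\[
\|b\|_x=\bigl\|b+B\bigl(X\setminus\cl{x}\bigr)\bigr\|.
\]
Equivariant $*$-homomorphisms do not increase these seminorms. If $b\in B(W)$ and $x\notin W$, then $\|b\|_x=0$.

The advantage of $Y$ over $X$ is that it contains the principal filters. For a separable $C^*$-algebra $D$ and $U\in\calB$, let $D_U$ denote $D$ with the constant map $\Prim D\to Y$ whose value is the filter generated by $U$. Thus $D_U(V)=D$ if $U\subseteq V$, and $D_U(V)=0$ otherwise.

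\begin{lemma}\label{lem:rep}
For every $B$ over $Y$ there is a natural isomorphism $E_*(Y;D_U,B)\cong E_*(D,B(U))$.
\end{lemma}
\begin{proof}
An asymptotic morphism from $SD_U\otimes\calK$ to $SB\otimes\calK$ is equivariant precisely if it vanishes asymptotically modulo $SB(U)\otimes\calK$. This means that it is equivalent to an asymptotic morphism into that ideal. The same holds for homotopies.
\end{proof}

Let $T$ be the limit of a sequence $(B_n)$ of algebras over $Y$ with equivariant connecting maps. Then $T$ is an algebra over $Y$, with $T(U)$ the limit of the $B_n(U)$. If $b\in T$ is the image of a compatible family of elements $b_n\in B_n$, then $\|b_n\|_x$ decreases to $\|b\|_x$.

\begin{lemma}\label{lem:milnor}
If all $B_n$ are of type I, then every compatible family $\xi_n\in E(Y;B_n,A)$ is the restriction of some $\xi\in E(Y;T,A)$.
\end{lemma}
\begin{proof}
Let $H$ be the homotopy colimit of the $B_n$, that is, the cone of $1-\mathrm{shift}$ on $\bigoplus_nB_n$. The maps $B_n\to T$ and the classes $\xi_n$ factor through morphisms $\gamma:H\to T$ and $\eta:H\to A$. For $O\subseteq Y$ open, $H(O)$ is a homotopy colimit of the $B_n(O)$. It therefore lies in the bootstrap class, and $\gamma$ identifies $K_*(H(O))$ with $\colim_nK_*(B_n(O))=K_*(T(O))$. Hence $\gamma$ is invertible, and we take $\xi=\eta\gamma^{-1}$.
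\end{proof}

\section{Complexes and moves}

We now introduce the building blocks and the steps which lead from one block to the next.

\begin{assumption}
In this section and the next, $A$ is a fixed $C^*$-algebra over $X$.
\end{assumption}

\begin{definition}
A \df{complex} is a separable subhomogeneous $C^*$-algebra $Q$ with a \df{labelling} $\lambda:\Prim Q\to\calB$ such that
\begin{enumerate}
\item[(C1)] the set $\{y\mid\lambda(y)\subseteq U\}$ is open for every $U\in\calB$, and
\item[(C2)] there is a chain of ideals $0=Q_0\subseteq\dots\subseteq Q_l=Q$ such that each $Q_i/Q_{i-1}$ has finitely generated $K$-theory and $\lambda$ is constant on its primitive ideal space.
\end{enumerate}
\end{definition}

A complex has only finitely many labels. It is an algebra over $Y$, where $Q(U)$ is the ideal given by the open set in (C1). We identify $y\in\Prim Q$ with the corresponding irreducible representation. An open set meets $\cl{x}$ if and only if it contains $x$, and therefore
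\begin{equation}\label{eq:norm}
\|b\|_x=\sup\{\|y(b)\|\mid x\in\lambda(y)\}\qquad(\sup\varnothing=0).
\end{equation}
Suspensions, matrix amplifications and finite direct sums of complexes are complexes, with the inherited labels.

\begin{definition}
An \df{approximation} is a pair $(B,\xi)$, where $B=SQ$ for a complex $Q$ and $\xi\in E(Y;B,A)$. A \df{move} $\varphi:(B,\xi)\to(B',\xi')$ is an equivariant $*$-homomorphism with $\xi'\circ\varphi=\xi$. It is \df{faithful} if $\|\varphi(b)\|_x=\|b\|_x$ for all $b\in B$ and $x\in X$.
\end{definition}

Moves need not respect the suspension coordinate. In the lemmas below, $(B,\xi)$ is an arbitrary approximation and $B'$ denotes the codomain of the move in question. The first two lemmas control $K$-theory.

\begin{lemma}\label{lem:easy}
\begin{enumerate}
\item The quotient map $B\to B/B(\varnothing)$ is a faithful move.
\item Let $U\in\calB$, $j\in\{1,2\}$ and $\kappa\in K_j(A(U))$. The inclusion $B\to B\oplus S^j_U$ is a faithful move, for a class $\xi'$ with $\kappa\in\xi'_*K_j(B'(U))$.
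\end{enumerate}
\end{lemma}
\begin{proof}
The ideal $B(\varnothing)$ has the constant label $\varnothing$, and $A(\varnothing)=0$. So $E_*(Y;B(\varnothing),A)=0$ by Lemma \ref{lem:rep}, and $\xi$ factors through the quotient. For (2), take $\xi'=(\xi,\kappa)$, using $E(Y;S^j_U,A)\cong K_j(A(U))$. In both cases faithfulness follows from \eqref{eq:norm}.
\end{proof}

\begin{lemma}\label{lem:kill}
Let $U\in\calB$ and $\kappa\in K_i(B(U))$ with $\xi_*\kappa=0$. There is a faithful move $\varphi$ with $\varphi_*\kappa=0$ in $K_i(B'(U))$.
\end{lemma}
\begin{proof}
The identification of the $3$-sphere with $SU(2)$ gives a unitary in $1+M_2(S^3)$ which generates $K_1(S^3)$, where $S^3\cong C_0(\mathbb R^3)$. Its spectrum is the whole circle. By functional calculus it defines an injective $*$-homomorphism $\beta:S\to M_2(S^3)$ which is a $KK$-equivalence. Hence $\beta\otimes\mathrm{id}_Q$ is invertible in $E(Y)$ and is a faithful move. We may therefore assume that $B=S^3Q$.

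Choose $j\in\{2,3\}$ with $i+j$ odd, and put $R=S^{3-j}Q$, so that $B=S^jR$. Under $K_i(B(U))\cong K_1(R(U))$, the class $\kappa$ is represented by a $*$-homomorphism $\alpha:S\to M_k(R(U))$. We regard $\alpha$ as an equivariant map $S_U\to M_k(R)$. Its mapping cone
\[
C=\{(d,f)\in S\oplus C_0((0,1],M_k(R))\mid f(1)=\alpha(d)\}
\]
is subhomogeneous, and is an extension of $S$ by $SM_k(R)$. Give the ideal the labels of $R$ and the quotient the label $U$. Because $\alpha$ takes values in $M_k(R(U))$, this makes $C$ a complex, and $C(V)$ is the mapping cone of $S_U(V)\to M_k(R(V))$ for every $V\in\calB$.

Put $B'=S^{j-1}C$. This is the suspension of a complex and contains $M_k(B)$ as an ideal. The sequence
\[
S^{j+1}_U\xrightarrow{\ S^j\alpha\ }M_k(B)\longrightarrow B'
\]
is part of the Puppe sequence of $\alpha$, hence of an exact triangle. By Lemma \ref{lem:rep} and matrix stability, $S^j\alpha$ corresponds to $\pm\kappa$, and $\xi\circ S^j\alpha$ to $\pm\xi_*\kappa=0$. Thus $\xi$ extends to $B'$, and $\kappa$ vanishes in $K_i(B'(U))$. The map $B\to M_k(B)\subseteq B'$ is faithful because the labels on the ideal are unchanged.
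\end{proof}

The next move enforces the preservation of binary suprema.

\begin{lemma}\label{lem:split}
For $W_1,W_2\in\calB$ there is a faithful move $\varphi$ with $\varphi(B(W_1\cup W_2))\subseteq B'(W_1)+B'(W_2)$.
\end{lemma}
\begin{proof}
For $L\in\calB$ with $L\subseteq W_1\cup W_2$, put
\[
\theta_0(L)=L\cap W_1,\qquad\theta_1(L)=L\cap W_2,\qquad\theta_*(L)=L\cap W_1\cap W_2.
\]
For all other $L$, put $\theta_0(L)=\theta_1(L)=\theta_*(L)=L$. These three maps are monotone. Let $B'=B\otimes C[0,1]$. We label $(y,0)$ by $\theta_0\lambda(y)$, $(y,1)$ by $\theta_1\lambda(y)$, and $(y,u)$ by $\theta_*\lambda(y)$ for $0<u<1$. With $O_0=[0,1)$, $O_1=(0,1]$ and $O_*=(0,1)$, the points whose label is contained in $U$ form the open set belonging to the ideal
\begin{equation}\label{eq:split}
B'(U)=\sum\{B(L)\otimes C_0(O_p)\mid L\text{ a label of }B,\ p\in\{0,1,*\},\ \theta_p(L)\subseteq U\}.
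\end{equation}
This gives (C1). For (C2), refine the step from $Q_{i-1}\otimes C[0,1]$ to $Q_i\otimes C[0,1]$ by first adding $Q_i\otimes C_0(O_*)$ and then $Q_i\otimes C_0(O_0)$. The map $\varphi(b)=b\otimes1$ is equivariant, and it preserves all $\|\cdot\|_x$ because $\theta_0(L)\cup\theta_1(L)=L$. For $b\in B(W_1\cup W_2)$ we have $b\otimes(1-u)\in B'(W_1)$ and $b\otimes u\in B'(W_2)$.

It remains to extend $\xi$. Write $\tilde B=SB\otimes\calK$ and $\tilde A=SA\otimes\calK$, and let $(\psi_t)_{t\ge1}$ represent $\xi$. Let $(b_i)$ be a dense sequence in $\tilde B$. From a quasi-central approximate unit of $\tilde A(W_2)$, choose positive contractions $v_n$ such that
\[
\|[v_n,a]\|<\tfrac1n\qquad\text{and}\qquad\|(1-v_n)a+\tilde A(W_1)\|<\|a+\tilde A(W_1\cup W_2)\|+\tfrac1n
\]
for all $a$ in the compact set $\{\psi_t(b_i)\mid i\le n,\ t\le n+1\}$. Here we use that $\tilde A(W_1\cup W_2)=\tilde A(W_1)+\tilde A(W_2)$. Interpolate linearly to obtain a path $(v_t)$. It commutes asymptotically with $\psi_t(\tilde B)$, so
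\[
b\otimes f\mapsto\psi_t(b)f(v_t)
\]
defines an asymptotic morphism $\tilde B\otimes C[0,1]\to\tilde A$ which extends $(\psi_t)$.

We check equivariance on the summands in \eqref{eq:split}. For $b\in\tilde B(L)$, the distance from $\psi_t(b)f(v_t)$ to $\tilde A(L)$ tends to $0$. If $f(0)=0$, the element lies in $\tilde A(W_2)$. If $f(1)=0$ and $L\subseteq W_1\cup W_2$, its distance to $\tilde A(W_1)$ tends to $0$, by the choice of the $v_n$. The distance to an intersection of two ideals is the maximum of the two distances. Hence, for $f\in C_0(O_p)$, the distance to $\tilde A(\theta_p(L))$ tends to $0$.
\end{proof}

The last two moves use the suspension coordinate to connect representations to zero. An irreducible representation $y$ of $B=SQ$ has the form $y(b)=q(b(s))$, where $0<s<1$ and $q$ is an irreducible representation of $Q$, of dimension $k$ say. Define
\[
\sigma_y:B\to C_0((0,1])\otimes M_k,\qquad\sigma_y(b)(t)=q(b(ts)).
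\]
All representations along this path have the label $\lambda(y)$. Let $B'$ be an algebra over $Y$ and $h\in B'(\lambda(y))$ a positive contraction. We write
\[
\sigma_{y,h}:B\to B'\otimes M_k
\]
for the composite of $\sigma_y$ with $f\otimes m\mapsto f(h)\otimes m$.

\begin{lemma}\label{lem:path}
The map $\sigma_{y,h}$ is equivariant and is zero in $E(Y)$. It vanishes on $B(V)$ whenever $\lambda(y)\not\subseteq V$. If $b\in B_+$ satisfies $y(b)\ne0$ and $d\in B'_+$ satisfies $hd=d$, then $d\precsim\sigma_{y,h}(b)$.
\end{lemma}
\begin{proof}
If $\lambda(y)\not\subseteq V$, then $\sigma_y$ vanishes on $B(V)$. Otherwise the whole image of $\sigma_{y,h}$ lies in $B'(V)\otimes M_k$. The maps $\sigma_{y,th}$, for $t\in[0,1]$, form an equivariant homotopy to zero. Finally,
\[
(d^{1/2}\otimes1)\,\sigma_{y,h}(b)\,(d^{1/2}\otimes1)=d\otimes y(b),
\]
and $d\precsim d\otimes y(b)$.
\end{proof}

To enforce the preservation of directed suprema we have to shrink labels, and this cannot be done faithfully. We limit the loss as follows. A \df{guarantee} for $B$ is a triple $(a,r,K)$, with $a\in B$, $r>0$ and $K\subseteq X$ compact, such that $\|a\|_x\ge r$ for all $x\in K$. A move $\varphi$ \df{keeps} it if $(\varphi(a),r,K)$ is a guarantee for $B'$. Faithful moves keep all guarantees.

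\begin{lemma}\label{lem:shrink}
Let $b\in B_+$ and $r>0$, and let finitely many guarantees for $B$ be given. There are a move $\varphi$ which keeps them, a set $V\in\calB$ and a compact set $K\supseteq V$ such that $(\varphi(b)-r)_+\in B'(V)$ and $(\varphi(b),r,K)$ is a guarantee.
\end{lemma}
\begin{proof}
Let $\Lambda$ be the finite set of labels of $B$. Let $\Theta$ be the set of monotone maps $\theta:\Lambda\to\calB$ with $\theta(L)\ll L$ for all $L$, ordered pointwise. It is countable and directed. Any choice of sets $V_L\ll L$ in $\calB$ is dominated by the element $L\mapsto\bigcup_{L'\subseteq L}V_{L'}$ of $\Theta$. Write $B_\theta$ for $B$ with the labelling $\theta\lambda$; this is again the suspension of a complex. The identity maps $B\to B_{\theta'}\to B_\theta$ are equivariant for $\theta\le\theta'$.

We claim that the induced map
\[
\colim_{\theta\in\Theta}E_*(Y;B_\theta,A)\longrightarrow E_*(Y;B,A)
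\]
is bijective. By (C2), the long exact sequences and the five lemma, it suffices to treat a subquotient $D$ with constant label $L$ and finitely generated $K$-theory. By Lemma \ref{lem:rep}, the map is then
\[
\colim_{V\ll L}E_*(D,A(V))\to E_*(D,A(L)).
\]
Since $A$ is an algebra over $X$, the ideal $A(L)$ is the inductive limit of the $A(V)$. The claim now follows from the UCT for the type I algebra $D$, because $\mathrm{Hom}(G,-)$ and $\mathrm{Ext}(G,-)$ preserve directed colimits for finitely generated groups $G$. Hence $\xi$ is the pullback of some $\xi_\theta\in E(Y;B_\theta,A)$ for all large $\theta$.

For $a\in B$ and $L\in\Lambda$, put $m_L(a)=\sup\{\|y(a)\|\mid\lambda(y)=L\}$. By \eqref{eq:norm}, a guarantee $(a,r',K')$ says that $K'$ is covered by the labels $L$ with $m_L(a)\ge r'$. By compactness, $K'$ is covered by the corresponding sets $\theta(L)$ for all large $\theta$. Fix $\theta$ so large that $\xi_\theta$ exists and all the given guarantees hold in $B_\theta$.

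Put $\Lambda_0=\{L\in\Lambda\mid m_L(b)>r\}$. For $L\in\Lambda_0$, choose an irreducible representation $q$ of $Q$ with label $L$ such that $\|q(b(s))\|>r$ for some $s$. Let $s_L$ be the least $s$ with $\|q(b(s))\|=r$. Let $y_L$ be the representation of $B$ given by $s_L$ and $q$, and let $k_L$ be its dimension. Then $\|\sigma_{y_L}(b)\|=r$. Take $h\in S_+$ of norm one. Its spectrum is $[0,1]$, so $\|\sigma_{y_L,h}(b)\|=r$ as well. Define
\[
B'=B_\theta\oplus\bigoplus_{L\in\Lambda_0}S_L\otimes M_{k_L},\qquad
\varphi=\bigl(\mathrm{id},(\sigma_{y_L,h})_{L\in\Lambda_0}\bigr),\qquad\xi'=(\xi_\theta,0).
\]
This is a move which keeps the given guarantees. Put $V=\bigcup_{L\in\Lambda_0}\theta(L)$ and $W=\bigcup_{L\in\Lambda_0}L$. Every irreducible representation of $B'$ in which $\varphi(b)$ has norm greater than $r$ has its label inside $V$. Hence $(\varphi(b)-r)_+\in B'(V)$. The new summands give $\|\varphi(b)\|_x\ge r$ for all $x\in W$. Since $V\ll W$, we can choose a compact set $K$ between them.
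\end{proof}

\begin{lemma}\label{lem:compare}
Let $\varnothing\ne V\in\calB$, $b\in B_+$, $c\in B(V)_+$ and $\eps>0$. Assume that
\begin{equation}\label{eq:cover}
V\subseteq\bigcup\{\lambda(y)\mid y(b)\ne0,\ \lambda(y)\not\subseteq V\}.
\end{equation}
There is a faithful move $\varphi$ with $(\varphi(c)-\eps)_+\oplus(\varphi(c)-\eps)_+\precsim\varphi(b)$.
\end{lemma}
\begin{proof}
Choose $y_1,\dots,y_l$ as in \eqref{eq:cover} whose labels $U_1,\dots,U_l$ cover $V$. Repeated use of Lemma \ref{lem:split} gives a faithful move $\iota:B\to B''$ with $\iota(c)\in B''(U_1)+\dots+B''(U_l)$. Write $\iota(c)=\sum_ic_i$ with $c_i\in B''(U_i)_+$, and put $d_i=(c_i-\frac{\eps}{l+1})_+$. Then
\[
(\iota(c)-\eps)_+\precsim d_1\oplus\dots\oplus d_l.
\]
By functional calculus there are positive contractions $h_i\in B''(U_i)$ with $h_id_i=d_i$. Let
\[
\varphi=\iota\oplus\bigoplus_{i=1}^l(\sigma_{y_i,h_i}\oplus\sigma_{y_i,h_i}):B\longrightarrow B'=M_N(B'')
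\]
be the block diagonal map. By Lemma \ref{lem:path}, $\varphi$ has the same class in $E(Y)$ as $\iota$, up to matrix stability. So $\varphi$ is a move, and it is faithful because $\iota$ is. As $U_i\not\subseteq V$ for all $i$, we have $\varphi(c)=\iota(c)\oplus0$. On the other hand, $d_i\precsim\sigma_{y_i,h_i}(b)$, and therefore $\bigoplus_i(d_i\oplus d_i)\precsim\varphi(b)$.
\end{proof}

\section{Tight limits}

We now arrange all the moves in one sequence. Note that $A$ is not required to be tight.

\begin{theorem}\label{thm:model}
Assume that $X$ has no locally closed point, and that every $A(W)$ is nuclear and satisfies the UCT. Then $A$ is isomorphic in $E(X)$ to a tight, stable, $\Oinf$-stable ASH algebra over $X$.
\end{theorem}
\begin{proof}
\emph{The construction.} Starting from $B_1=0$, we construct approximations $(B_n,\xi_n)$ and moves $\varphi_n:B_n\to B_{n+1}$. At each stage we have a finite list of guarantees, which all later moves will keep. We also choose countable sets $\calD_n\subseteq(B_n)_+$ such that
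\begin{itemize}
\item $\calD_n\cap B_n(U)$ is dense in $B_n(U)_+$ for all $U\in\calB$,
\item $\calD_n$ is closed under $b\mapsto(b-r)_+$ for rational $r>0$, and
\item $\varphi_n(\calD_n)\subseteq\calD_{n+1}$.
\end{itemize}
Elements and $K$-theory classes are carried along by the moves without change of notation. Each move performs one of the following tasks for the current approximation $B$.
\begin{enumerate}
\item[(T1)] Pass to $B/B(\varnothing)$ by Lemma \ref{lem:easy}(1).
\item[(T2)] For $W_1,W_2\in\calB$, apply Lemma \ref{lem:split}.
\item[(T3)] For $U\in\calB$ and a homogeneous $\kappa\in K_*(A(U))$, apply Lemma \ref{lem:easy}(2).
\item[(T4)] For $U\in\calB$ and a homogeneous $\kappa\in K_*(B_n(U))$ with $(\xi_n)_*\kappa=0$, apply Lemma \ref{lem:kill}.
\item[(T5)] For $b\in\calD_n$ and rational $r>0$, apply Lemma \ref{lem:shrink} with the current list of guarantees, and add the new guarantee to the list.
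\item[(T6)] For $V\ll U$ in $\calB$, pass to $B\oplus S_U$ by Lemma \ref{lem:easy}(2). Add to the list a guarantee $(h,1,K)$, where $h\in(S_U)_+$ has norm one and $K$ is compact with $V\subseteq K\subseteq U$.
\item[(T7)] For $\varnothing\ne V\in\calB$, $b\in\calD_n$, $c\in\calD_n\cap B_n(V)$ and rational $\eps>0$, apply Lemma \ref{lem:compare} if \eqref{eq:cover} holds in $B$. Otherwise take the identity move.
\end{enumerate}
Each stage gives rise to countably many tasks. We can therefore arrange that every task is performed infinitely often. Let $T$ be the limit of the $B_n$, and let $\calD\subseteq T_+$ be the union of the images of the $\calD_n$. Every listed guarantee holds in $T$.

\emph{The algebra $T$ lies over $X$.} By (T1) and (T2), we have $T(\varnothing)=0$ and $T(W_1\cup W_2)=T(W_1)+T(W_2)$ for $W_1,W_2\in\calB$. By (T5), for $b\in\calD$ and rational $r>0$ there are $V\in\calB$ and a compact set $K\supseteq V$ with
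\begin{equation}\label{eq:dini}
(b-r)_+\in T(V)\qquad\text{and}\qquad\|b\|_x\ge r\quad\text{for all }x\in K.
\end{equation}
If $b\in T(U)$, then $K\subseteq U$, and so $V\ll U$. Thus $T(U)$ is the closure of the union of the $T(V)$ with $V\ll U$. By Lemma \ref{lem:hemi}, the structure map of $T$ factors through a continuous map $\pi:\Prim T\to X$.

If $\|b\|_x>r$ in \eqref{eq:dini}, then $x\in V$, and $\|b\|_z\ge r$ for all $z\in V$. Hence $x\mapsto\|b\|_x$ is lower semicontinuous for $b\in\calD$, and by uniform approximation for all $b\in T_+$. In particular,
\[
U_b=\{x\in X\mid\|b\|_x>0\}
\]
is open. For $y\in\Prim T$ we have $\|b+y\|\le\|b\|_{\pi(y)}$, and therefore $b\in T(U_b)$.

\emph{Comparison.} We claim that
\begin{equation}\label{eq:compare}
c\oplus c\precsim b\qquad\text{for all }b\in T_+\text{ and }c\in T(U_b)_+.
\end{equation}
By approximation, it suffices to show that $(c-\eps)_+\oplus(c-\eps)_+\precsim b$ when $\eps>0$ is rational, $\varnothing\ne V\ll U_b$ with $V\in\calB$, and $c$ comes from $\calD_n\cap B_n(V)$ for some $n$.

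There is a rational $\eta>0$ with $V\ll\{x\mid\|b\|_x>2\eta\}$. Choose $b_0\in\calD$ with $\|b-b_0\|<\eta$, and put $b'=(b_0-\eta)_+\in\calD$. Then $b'\precsim b$ and $V\ll U_{b'}$. After increasing $n$, we may assume that $b'$ comes from $\calD_n$.

Let $z\in V$. By Lemma \ref{lem:descend}, there is $z'\in\cl{z}\cap(U_{b'}\setminus V)$. The seminorms decrease along the sequence, so $\|b'\|_{z'}>0$ in every $B_m$ with $m\ge n$. By \eqref{eq:norm}, each such $B_m$ has an irreducible representation $y$ with $y(b')\ne0$ and $z'\in\lambda(y)$. The open set $\lambda(y)$ then contains $z$ and is not contained in $V$. Thus \eqref{eq:cover} holds for $b'$ and $V$ at every stage $m\ge n$. The task (T7) for $V,b',c,\eps$ now proves the claim.

\emph{Tightness.} By \eqref{eq:compare}, the ideal generated by $b\in T_+$ is $T(U_b)$. Hence every ideal of $T$ has the form $T(W)$. Suppose that $T(W)\subseteq T(W')$ and $x\in W$. Choose $V,U\in\calB$ with $x\in V\ll U\subseteq W$. By (T6), there is $h\in T(U)\subseteq T(W')$ with $\|h\|_x\ge1$, so $x\in W'$. Therefore $\pi^{-1}$ is an isomorphism between the lattices of open sets. Both spaces are sober, and so $\pi$ is a homeomorphism.

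\emph{The equivalence.} Lemma \ref{lem:milnor} gives a class $\xi\in E(Y;T,A)=E(X;T,A)$ which restricts to every $\xi_n$. For $U\in\calB$, the map
\[
\xi_*:K_*(T(U))=\colim_nK_*(B_n(U))\to K_*(A(U))
\]
is surjective by (T3) and injective by (T4). Every open set $W$ is a directed union of members of $\calB$, so $\xi_*$ is bijective on $K_*(T(W))$ as well. All $T(W)$ and $A(W)$ lie in the bootstrap class. Hence $\xi$ is invertible.

\emph{Absorption of $\Oinf$.} Put $T'=T\otimes\calZ\otimes\calK$, where $\calZ$ is the Jiang--Su algebra, and let $p=1\otimes e_{11}\in\calZ\otimes\calK$. The algebra $\calZ$ is simple, unital, ASH and self-absorbing, and its unit is a $KK$-equivalence \citep{JS99}. Thus $T'$ is a tight, stable, $\calZ$-stable ASH algebra, and $t\mapsto t\otimes p$ is invertible in $E(X)$.

A separable nuclear $\calZ$-stable algebra is $\Oinf$-stable if all its lower semicontinuous traces take only the values $0$ and $\infty$ \citep[Theorem 5.2]{Ror04b}. So let $\tau$ be such a trace on $T'$, and let $c\in T'_+$ with $\tau(c)<\infty$. The ideal generated by $c$ has the form $J\otimes\calZ\otimes\calK$, and $\tau$ is finite on its Pedersen ideal. For $a\in J_+$ and $\eps>0$, some positive element of the Pedersen ideal acts as a unit on $d=(a-\eps)_+\otimes p$. Hence $\lim_n\tau(d^{1/n})$ is finite. By \eqref{eq:compare} we have $d\oplus d\precsim d$, so this limit is $0$ and $\tau(d)=0$. These elements $d$ generate $J\otimes\calZ\otimes\calK$. By lower semicontinuity, $\tau(c)=0$.
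\end{proof}

\section{Approximately subhomogeneous algebras}

It remains to combine Theorem \ref{thm:model} with classification. Recall that a separable $C^*$-algebra has a simple subquotient if and only if its primitive ideal space has a locally closed point.

\begin{theorem}\label{thm:main}
For a separable nuclear $\Oinf$-stable $C^*$-algebra $A$, the following are equivalent.
\begin{enumerate}
\item[(i)] $A$ is ASH.
\item[(ii)] $A$ has no simple subquotient, and all its ideals satisfy the UCT.
\item[(iii)] $A$ has finite decomposition rank, and all its ideals satisfy the UCT.
\end{enumerate}
\end{theorem}
\begin{proof}
The equivalence of (ii) and (iii) is the theorem of \citep{BGSW22} quoted in the Introduction.

Assume (i). Every subquotient of $A$ is the closure of an increasing union of subhomogeneous subalgebras. Hence it satisfies the UCT and contains no infinite projection. A simple subquotient would be $\Oinf$-stable, hence purely infinite, and would contain an infinite projection. This proves (ii).

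Assume (ii). Then $A$ is purely infinite. It has no non-zero unital quotient, since such a quotient would have a simple quotient. By \citep[Theorem 4.24]{KR00}, $A$ is stable. Regard $A$ as a tight algebra over $X=\Prim A$. Theorem \ref{thm:model} gives a tight, stable, $\Oinf$-stable ASH algebra $T'$ which is isomorphic to $A$ in $E(X)$. By Theorem \ref{thm:class}, $A\cong T'$.
\end{proof}

Ideals of $\calO_2$-stable algebras are $\calO_2$-stable. They are therefore $KK$-equivalent to zero and satisfy the UCT, and we obtain:

\begin{corollary}
A separable nuclear $\calO_2$-stable $C^*$-algebra is ASH if and only if it has no simple subquotient, if and only if it has finite decomposition rank.
\end{corollary}

\begin{example}\label{ex:N}
Let $X=(0,1]$, with the open sets $(t,1]$ for $0\le t\le1$. This space is second countable, locally compact and sober, and it has no locally closed point. Apply Theorem \ref{thm:model} to the algebra $\mathbb C$, placed at the point $1$. We obtain an $\Oinf$-stable ASH algebra $N$ with $\Prim N\cong X$, all of whose non-zero ideals are $KK$-equivalent to $\mathbb C$. It has the same ideal lattice as the example of \citep{Ror04a}. Since $K_0(N)=\mathbb Z$, it is not homotopic to zero, and so it is not covered by \citep{KR05}.
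\end{example}

This example also shows what it would take to remove the UCT from condition (iii).

\begin{corollary}
The following are equivalent.
\begin{enumerate}
\item[(i)] Every separable nuclear $C^*$-algebra satisfies the UCT.
\item[(ii)] Every separable $\Oinf$-stable $C^*$-algebra of finite decomposition rank is ASH.
\end{enumerate}
\end{corollary}
\begin{proof}
Finite decomposition rank implies nuclearity, so (i) implies (ii) by Theorem \ref{thm:main}. Assume (ii), and let $D$ be separable and nuclear. With $N$ as in Example \ref{ex:N}, the algebra $D\otimes N$ is nuclear and $\Oinf$-stable. Its primitive ideal space $\Prim D\times\Prim N$ has no locally closed point. By \citep{BGSW22} it has finite decomposition rank, so it is ASH and satisfies the UCT. Finally, $D\otimes N$ is $KK$-equivalent to $D$.
\end{proof}

\begin{remark}
Under their stronger hypothesis, Kirchberg and R{\o}rdam obtain building blocks which are homogeneous and live over pointed graphs. Our complexes are only subhomogeneous, and their dimension is unbounded. We do not determine which of the algebras in Theorem \ref{thm:main} are limits of homogeneous algebras.
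\end{remark}

\end{document}
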